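\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\divi}{div}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[para]{Theorem}
\newtheorem{Proposition}[para]{Proposition}
\newtheorem{Lemma}[para]{Lemma}
\newtheorem{Corollary}[para]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\begin{document}

\title{Invariance of HKR decompositions}
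\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The HKR isomorphism splits the Hochschild cohomology of a smooth variety, or of an orbifold $[X/G]$, into cohomology groups of polyvector fields. We prove that each summand has the same dimension on $K$-equivalent projective orbifolds. No derived equivalence is assumed, and the dimension is arbitrary. In particular Hochschild cohomology, as a bigraded vector space, satisfies the McKay correspondence. We also show that the HKR decomposition cannot be made functorial for derived equivalences in the way proposed by Orlov: his conjecture on the middle component of a Fourier--Mukai kernel fails in every dimension at least three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{para}
For a smooth complex variety $X$ the Hochschild--Kostant--Rosenberg isomorphism reads
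$$\HH^i(X)\cong\bigoplus_{p+q=i}H^p(X,\wedge^qT_X).$$
Arinkin, C\u{a}ld\u{a}raru, and Hablicsek \cite{ACH} extended it to the orbifold $\cX=[X/G]$ defined by a finite group action. With the bigrading introduced by C\u{a}ld\u{a}raru and Huang \cite{CH}, their result says that $\HH^i(\cX)\cong\bigoplus_{p+q=i}\HT^{p,q}(\cX)$, where
$$\HT^{p,q}(\cX)=\Big(\bigoplus_{g\in G}H^{p-\iota(g)}\big(X^g,\wedge^{q+\iota(g)-c_g}T_{X^g}\otimes\omega_g\big)\Big)^G.$$
Here $c_g$ is the codimension of the fixed locus $X^g$, $\omega_g$ is the determinant of its normal bundle, and $\iota(g)$ is the age. The formula is read one connected component of $X^g$ at a time.
\end{para}

\begin{para}
Huang \cite{H} studied how HKR isomorphisms behave along closed embeddings, with orbifold Hochschild cohomology as the intended application. One of the reasons given in \cite{CH} for studying this cohomology is to compare an orbifold with a crepant resolution of its coarse space. There is usually no morphism between the two. We therefore ask what happens to the HKR decomposition under the correspondences that do relate them: $K$-equivalences and Fourier--Mukai transforms.
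\end{para}

\begin{para}
Two orbifolds $\cX=[X/G]$ and $\cY=[Y/H]$ are {\em $K$-equivalent} if $X/G$ and $Y/H$ are birational in such a way that $K_\cX$ and $K_\cY$ have the same pull-back to a common resolution. Examples are flops, birational smooth varieties with nef canonical class, and a Gorenstein orbifold together with a crepant resolution of its coarse space. More generally, we say that line bundles on $\cX$ and $\cY$ {\em match} if they have the same pull-back. See (\ref{match}) for the precise definitions.

The conjectures of Bondal--Orlov \cite{BO} and Kawamata \cite{K} predict that $K$-equivalent orbifolds are derived equivalent, and hence have the same Hochschild cohomology. Such equivalences are known in special situations, for instance for threefolds \cite{Br, BKR} and for Hilbert schemes of points on surfaces \cite{BKR, Ha}. Our first theorem proves the predicted equality of dimensions in general, and refines it to the individual HKR summands.
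\end{para}

\begin{ThmA}
Let $\cX$ and $\cY$ be $K$-equivalent projective orbifolds. Then
$$\dim\HT^{p,q}(\cX)=\dim\HT^{p,q}(\cY)$$
for all $p$ and $q$. In particular $\HH^*(\cX)\cong\HH^*(\cY)$ as graded vector spaces.

More generally, if $L$ and $L'$ are matching line bundles on $\cX$ and $\cY$, then the orbifold Hodge numbers of $\cX$ with coefficients in $L$, defined in {\rm(\ref{twisted})}, equal those of $\cY$ with coefficients in $L'$.
\end{ThmA}

The orbifolds need not be Gorenstein, and the groups may contain reflections. For smooth projective varieties the theorem says that all the numbers $h^p(\wedge^qT\otimes\omega^m)$ are invariants of $K$-equivalence. If $K_X$ or $-K_X$ is big, then every Fourier--Mukai partner of $X$ is $K$-equivalent to $X$ \cite[Theorem 2.3]{K}. So in that case these numbers are derived invariants.

\begin{para}{\bf Application to orbifolds.}
For a crepant resolution the comparison can be made on sheaves, and compactness is not needed. Write $\varpi$ for the natural maps $X^g\to X/G$.
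\end{para}

\begin{Corollary}\label{mckay}
Let $G$ act faithfully on a smooth quasi-projective variety $X$, and assume that each stabilizer acts on the tangent space with determinant one. Let $\pi:Y\to X/G$ be a projective crepant resolution. Then for every $q$ there is an isomorphism in the derived category of $X/G$
$$R\pi_*\wedge^qT_Y\cong\Big(\bigoplus_{g\in G}\varpi_*\big(\wedge^{q+\iota(g)-c_g}T_{X^g}\otimes\omega_g\big)[-\iota(g)]\Big)^G.$$
Hence $H^p(Y,\wedge^qT_Y)\cong\HT^{p,q}([X/G])$ and $\HH^*(Y)\cong\HH^*([X/G])$ as graded vector spaces.
\end{Corollary}

Thus the bigrading of \cite{CH}, which was suggested by mirror symmetry, is the ordinary HKR bigrading of any projective crepant resolution. For example
$$H^1(Y,T_Y)\cong H^1(X,T_X)^G\oplus\Big(\bigoplus_{c_g=2}H^0(X^g,\omega_g)\Big)^G.$$

\begin{para}\label{earlier}
For the trivial line bundle Theorem A is due to Kontsevich \cite{Ko}, Batyrev \cite{Ba}, Denef--Loeser \cite{DL}, and Yasuda \cite{Y}. This covers Hochschild homology, and it covers Hochschild cohomology when the canonical bundle is trivial. Equality of the corresponding Euler characteristics is part of the work of Borisov and Libgober on elliptic classes \cite{BL}. For Hilbert schemes of points on surfaces, Hochschild cohomology was computed by Belmans, Fu, and Krug \cite{BFK} using the derived equivalence. The twisted Hodge groups of these schemes were then computed by Fu \cite{F}.

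Fu applies the graded de Rham functor to the known decomposition theorem for the Hilbert--Chow morphism, and we borrow this idea. We use it to make twisted Hodge numbers additive on a Grothendieck group, where motivic integration applies. For varieties one could use instead weak factorization and the blow-up formula of \cite{RYY}. Similar extensions of Kontsevich's theorem were found recently for integral cohomology \cite{SS} and for irregular Hodge numbers \cite{Q}.
\end{para}

\begin{para}
The isomorphisms of Theorem A come from counting, so it is natural to look for a kernel which induces them. Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence between smooth projective varieties of dimension $n$, with kernel $\mathcal E$. It acts on cohomology by the map $\Phi^H$ attached to the class $\ch(\mathcal E)\sqrt{\td_{X\times Y}}$. This map respects Hochschild homology but mixes its HKR summands. The codimension $n$ component of the class does respect them.

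Orlov \cite[Conjecture 2]{O} conjectured that one can always twist $\mathcal E$ by line bundles from $X$ and from $Y$ so that this component becomes an isomorphism of rational Chow motives. The conjecture would imply that Hodge numbers are derived invariants. It was recently proved for surfaces \cite{OC}. It fails in the next dimension, even if line bundles are replaced by arbitrary cohomology classes.
\end{para}

\begin{ThmB}
For every $n\geq3$ there are a smooth projective variety $X$ of dimension $n$ with trivial canonical bundle, an autoequivalence $\Phi$ of $D^b(X)$, and a nonzero class $F\in H^2(X,\QQ)$ with the following property. For all $\gamma,\delta\in H^*(X,\QQ)$, the degree preserving part of the map
$$x\mapsto\delta\cdot\Phi^H(\gamma\cdot x)$$
sends $F$ to zero. In particular \cite[Conjecture 2]{O} is false in dimension $n$.
\end{ThmB}

\begin{para}
Two things are not proved here. First, we do not show that the isomorphisms of Theorem A and Corollary \ref{mckay} can be chosen to preserve cup products. That statement is the natural final goal of the comparison, and our method does not reach it. Second, Theorem B does not decide whether derived equivalent varieties have isomorphic motives or equal Hodge numbers. It rules out only the proposed construction of the isomorphism. See \cite{A1, A2} for recent positive results on those questions.
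\end{para}

\begin{para}{\bf Plan of the paper.}
Section 2 fixes definitions and states the results we use about Hodge modules and motivic integration.

Section 3 proves Theorem A for line bundles which descend to the coarse spaces. This is enough for the Hochschild cohomology of Gorenstein orbifolds. Corollary \ref{mckay} is proved there too.

Section 4 reduces the general case of Theorem A to the case of section 3 by means of an auxiliary $\PP^1$-bundle.

Section 5 constructs the example for Theorem B.
\end{para}

\begin{para}{\bf Conventions.}
We work over $\CC$. An orbifold is a quotient stack $[X/G]$ of a smooth connected quasi-projective variety by a faithful action of a finite group. It is projective if $X$ is. A line bundle on it is a $G$-linearized line bundle on $X$. Hodge modules are algebraic and polarizable.
\end{para}

\section{Background}

We first rewrite orbifold polyvector fields as twisted differential forms and define $K$-equivalence. Then we recall the facts about Hodge modules that we need, and the motivic McKay correspondence.

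\begin{para}\label{twisted}{\bf Orbifold Hodge numbers with coefficients.}
Let $\cX=[X/G]$ be projective of dimension $n$. If $g$ acts on $T_xX$ with eigenvalues $e^{2\pi i\theta_j}$, where $0\leq\theta_j<1$, its age at $x$ is $\sum_j\theta_j$. Let $I_a$ be the union of the components of $\coprod_{g\in G}X^g$ of age $a$. It is a smooth scheme with an action of $G$. For a line bundle $L$ on $\cX$ and for $p,q\in\QQ$ set
$$H^{p,q}(\cX;L)=\bigoplus_aH^{q-a}(I_a,\Omega^{p-a}_{I_a}\otimes L)^G,\qquad
h(\cX;L)=\sum_{p,q}\dim H^{p,q}(\cX;L)\,u^pv^q.$$
Terms with non-integral indices are zero. We use the same notation for varieties, which is the case $G=1$.

Let $C$ be a component of $X^g$. The element $g$ acts on $L|_C$ by a scalar, and it acts on $H^*(C,\Omega^*_C\otimes L)$ by the same scalar. So $C$ contributes nothing unless $g$ acts trivially on $L|_C$.

We have $\wedge^jT_C\otimes\omega_g\cong\Omega_C^{n-c_g-j}\otimes\omega_X^{-1}$, and therefore
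\begin{equation}\label{HT}
\HT^{p,q}(\cX)\cong H^{n-q,p}(\cX;\omega_X^{-1}).
\end{equation}
\end{para}

\begin{para}\label{match}{\bf Matching divisors and $K$-equivalence.}
Let $\cX=[X/G]$ and $\cY=[Y/H]$ be projective, and fix an identification of the function fields of $X/G$ and $Y/H$. A $G$-invariant divisor $D$ on $X$ is the pull-back of a unique $\QQ$-Cartier $\QQ$-divisor $\overline D$ on $X/G$. So $\nu(D):=\nu(\overline D)$ is defined for every real valuation $\nu$ of the function field which is trivial on $\CC$.

We say that $D$ {\em matches} an $H$-invariant divisor $D'$ on $Y$ if $\nu(D)=\nu(D')$ for all $\nu$. Equivalently, $\overline D$ and $\overline{D'}$ have the same pull-back to a common resolution of $X/G$ and $Y/H$. Two line bundles {\em match} if they have invariant rational sections whose divisors match.

A rational top form $\eta$ of the function field gives invariant rational sections of $\omega_X$ and of $\omega_Y$. Write $K_\cX$ and $K_\cY$ for their divisors. The orbifolds are {\em $K$-equivalent} if $K_\cX$ and $K_\cY$ match. This does not depend on $\eta$, and it implies that $\omega_X^m$ and $\omega_Y^m$ match for all $m\in\ZZ$. By (\ref{HT}), the first part of Theorem A is therefore a special case of the second part, which asserts that $h(\cX;L)=h(\cY;L')$.
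\end{para}

\begin{para}\label{saito}{\bf Hodge modules.}
Let $W$ be a quasi-projective variety. We use the following results of Saito \cite{S1, S2}. For singular $W$ see also \cite[\S7]{Sc}.

(a) Mixed Hodge modules on $W$ have finite length. Simple ones are pure, and pure ones are semisimple. So $K_0(\MHM(W))$ is the free abelian group on the simple Hodge modules. Let $\LL$ act on it by the Tate twist $M\mapsto M(-1)$. Since this raises weights by two, the group is a free $\ZZ[\LL^{\pm1}]$-module.

(b) There are exact functors $\gr^F_{-p}\DR:D^b\MHM(W)\to D^b_{\rm coh}(W)$. They commute with projective direct images, and
$$\gr^F_{-p}\DR(M(-1))=\gr^F_{-(p-1)}\DR(M).$$
If $V$ is smooth, then $\gr^F_{-p}\DR(\QQ^H_V)=\Omega^p_V[-p]$.

(c) Call $K\in D^b\MHM(W)$ {\em pure} if $K\cong\bigoplus_iM_i[-i]$ with $M_i$ pure of weight $i$. If $V$ is smooth and $f:V\to W$ is projective, then $f_*\QQ^H_V$ is pure. This is the decomposition theorem.

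Direct summands of pure complexes are pure. By (a), a pure complex is determined up to isomorphism by its class $\sum_i(-1)^i[M_i]$ in $K_0(\MHM(W))$.

For a morphism $f:V\to W$ write $[V]=[f_!\QQ_V^H]\in K_0(\MHM(W))$. If a finite group $\Gamma$ acts on $V$ over $W$, then $[V/\Gamma]$ is the class of $(f_!\QQ^H_V)^\Gamma$.
\end{para}

\begin{para}{\bf The motivic McKay correspondence.}
Let $\cX=[X/G]$ be an orbifold and let $W=X/G$. Let $\alpha:Z\to W$ be a projective birational morphism with $Z$ smooth. Assume that the exceptional locus and the strict transform of the branch divisor of $X\to W$ lie in a simple normal crossing divisor $\sum_jE_j$. Write
$$K_Z-\alpha^*\overline{K_\cX}=\sum_j(\kappa_j-1)E_j.$$
The $\kappa_j$ are positive rational numbers. Put $E_J=\bigcap_{j\in J}E_j$ and $E_\emptyset=Z$.

Let $m$ be a common denominator of the ages and of the $\kappa_j$. Let $\Lambda$ be the ring obtained from $\ZZ[\LL^{\pm1/m}]$ by inverting $\LL^{k/m}-1$ for all $k>0$. By (\ref{saito})(a), the group $K_0(\MHM(W))$ embeds in
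$$K(W)=K_0(\MHM(W))\otimes_{\ZZ[\LL^{\pm1}]}\Lambda.$$
\end{para}

\begin{Theorem}[Batyrev \cite{Ba}, Denef--Loeser \cite{DL}; for the form relative to $W$, Looijenga {\cite[\S8]{Lo}}]\label{motivic}
In $K(W)$ we have
$$\sum_a\LL^a[I_a/G]=\sum_J[E_J]\prod_{j\in J}\Big(\frac{\LL-1}{\LL^{\kappa_j}-1}-1\Big).$$
\end{Theorem}

In \cite{Lo} the identity is written with the open strata of $\sum_jE_j$, in a completed Grothendieck ring of varieties over $W$. Inclusion--exclusion converts open strata into closed ones. We use only the Hodge realization of the identity. The realization extends to the completions because the class $[V]$ involves only weights at most $2\dim V$. The group $K(W)$ embeds in the completion with respect to weights, again by (\ref{saito})(a).

\section{Theorem A for line bundles on the coarse space}

The dimensions of coherent cohomology groups are not additive in exact sequences. They are additive in direct sums, and for pure Hodge modules this turns out to be enough.

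\begin{Lemma}\label{measure}
Let $W$ be a projective variety and let $L$ be a line bundle on $W$. There is a homomorphism
$$e_L:K_0(\MHM(W))\to\ZZ[u^{\pm1},v^{\pm1}]$$
such that $e_L(\LL x)=uv\,e_L(x)$, and such that
$$e_L([V/\Gamma])=\sum_{p,q}\dim H^q(V,\Omega^p_V\otimes f^*L)^\Gamma\,u^pv^q$$
whenever $f:V\to W$ is a morphism from a smooth projective scheme and $\Gamma$ is a finite group acting on $V$ over $W$.
\end{Lemma}

\begin{proof}
By (\ref{saito})(a) we may prescribe $e_L$ freely on simple Hodge modules. For a simple module $M$ of weight $w$ set
$$e_L([M])=(-1)^w\sum_{p,k}\dim H^k\big(W,\gr^F_{-p}\DR(M)\otimes L\big)\,u^pv^{k+w-p}.$$
By semisimplicity the same formula holds for every pure Hodge module of weight $w$. Replacing $M$ by $M(-1)$ raises $w$ by two and $p$ by one. So it multiplies $e_L([M])$ by $uv$.

Let $K\cong\bigoplus_iM_i[-i]$ be a pure complex. The sign of $[M_i]$ in $[K]$ cancels the sign in the definition of $e_L([M_i])$. Putting $l=k+i$, we get
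$$e_L([K])=\sum_{p,l}\dim H^l\big(W,\gr^F_{-p}\DR(K)\otimes L\big)\,u^pv^{l-p}.$$
Now take $K=(f_*\QQ_V^H)^\Gamma$. It is pure by (\ref{saito})(c), and its class is $[V/\Gamma]$. By (\ref{saito})(b) we have $\gr^F_{-p}\DR(K)=(Rf_*\Omega_V^p)^\Gamma[-p]$. The projection formula gives the result, with $q=l-p$.
\end{proof}

We extend $e_L$ to a map $K(W)\to\QQ(u^{1/m},v^{1/m})$ by letting $\LL^{1/m}$ act as $(uv)^{1/m}$.

\begin{Proposition}\label{coarse}
Let $\cX=[X/G]$ and $\cY=[Y/H]$ be $K$-equivalent projective orbifolds. Let $L$ and $L'$ be matching line bundles which are pulled back from $X/G$ and $Y/H$. Then $h(\cX;L)=h(\cY;L')$.
\end{Proposition}

\begin{proof}
Denote the line bundles on the coarse spaces by $L$ and $L'$ as well. Choose a smooth projective variety $Z$ with birational morphisms $\alpha:Z\to X/G$ and $\beta:Z\to Y/H$. We can arrange that both exceptional loci and the strict transforms of both branch divisors lie in one simple normal crossing divisor $\sum_jE_j$. The numbers $\kappa_j$ are the same for $\alpha$ and for $\beta$ because the orbifolds are $K$-equivalent. We have $\alpha^*L\cong\beta^*L'$ because the line bundles match.

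Apply $e_L$ to the identity of Theorem \ref{motivic} for $\alpha$. By Lemma \ref{measure} we obtain
$$h(\cX;L)=\sum_Jh(E_J;\alpha^*L)\prod_{j\in J}\Big(\frac{uv-1}{(uv)^{\kappa_j}-1}-1\Big).$$
Applying $e_{L'}$ to the identity for $\beta$ gives the same expression for $h(\cY;L')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mckay}]
Put $W=X/G$. All ages are integers, and $\omega_W$ is a line bundle whose pull-backs are $\omega_X$ and $\omega_Y$. Choose $Z\to Y$ so that Theorem \ref{motivic} applies both to $Z\to Y$ and to $Z\to W$, with the same divisor $\sum_jE_j$. The numbers $\kappa_j$ agree because $\pi$ is crepant. Push the first identity forward to $W$ and compare it with the second. This gives
$$[Y]=\sum_a\LL^a[I_a/G]$$
in $K(W)$, and hence in $K_0(\MHM(W))$.

The two sides are the classes of the pure complexes
$$\pi_*\QQ^H_Y\qquad\text{and}\qquad\bigoplus_a(\varpi_*\QQ^H_{I_a})^G(-a)[-2a].$$
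So these complexes are isomorphic. Applying $\gr^F_{-p}\DR$ and shifting by $p$, we find
$$R\pi_*\Omega_Y^p\cong\bigoplus_a(\varpi_*\Omega^{p-a}_{I_a})^G[-a].$$
Take $p=\dim X-q$ and tensor with $\omega_W^{-1}$. The identification of twisted forms with polyvector fields in (\ref{twisted}) turns this into the required isomorphism. Taking cohomology and using the HKR isomorphisms proves the last assertions.
\end{proof}

\section{The proof of Theorem A}

When $\cX$ is not Gorenstein, $\omega_X$ does not descend to $X/G$ and Proposition \ref{coarse} does not apply to it. We will find the cohomology of an arbitrary line bundle $L$ inside the cohomology of a line bundle that does descend, on a larger orbifold.

\begin{para}\label{bundle}
Let $\cX$, $\cY$, $L$, and $L'$ be as in Theorem A, and let $n=\dim X$. Fix an elliptic curve $E$ and a line bundle $N$ on it of degree zero and infinite order. Fix $k=n+1$, and fix an integer $r\geq2$ divisible by $|G|$ and by $|H|$. Put
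$$S=X\times E\times\PP^k,\qquad M=L\boxtimes N\boxtimes\cO(-1),$$
where $G$ acts trivially on the last two factors.

Let $\pi:P\to S$ be the $\PP^1$-bundle obtained from $\mathrm{Spec}\,\mathrm{Sym}\,M$ by adding a section at infinity $D_\infty$. Let $D_0$ be the zero section. Define
$$\cP=[P/G],\qquad\cL=\cO_P(rD_\infty)\otimes\pi^*\big(\cO_X\boxtimes N^{-1}\boxtimes\cO(1)\big).$$
Since $|G|$ divides $r$, all stabilizers act trivially on the fibers of $\cL$. So $\cL$ descends to $P/G$. Starting from $\cY$ and $L'$ we define $\cP'=[P'/H]$ and $\cL'$ in the same way.

The elliptic curve will isolate one weight for the scaling action on the fibers of $\pi$. The factor $\PP^k$ is a finite dimensional approximation of the Borel construction for this action. It will remove the contribution of $c_1(L)$.
\end{para}

\begin{Lemma}\label{Kbundle}
The orbifolds $\cP$ and $\cP'$ are $K$-equivalent, and $\cL$ matches $\cL'$.
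\end{Lemma}

\begin{proof}
Choose invariant rational sections $s$ and $s'$ of $L$ and $L'$ whose divisors match. Choose a nonzero rational section $\sigma$ of $N\boxtimes\cO(-1)$. The section $s\otimes\sigma$ of $M$ defines an invariant rational function $t$ on $P$, linear on the fibers, with
$$\divi(t)=D_0-D_\infty+\pi^*\divi(s\otimes\sigma).$$
The function field of $P/G$ is obtained from that of $S/G$ by adjoining $t$. We identify it with the function field of $P'/H$ by sending $t$ to the function defined by $s'\otimes\sigma$.

Pull-backs of matching divisors on $X$ and $Y$ match, because a valuation restricts to a valuation of a subfield. Pull-backs of a divisor on $E\times\PP^k$ match as well. Let $\nu$ be a valuation, and put
$$x=\nu(t)-\nu(\pi^*\divi(s\otimes\sigma)).$$
This number is the same for $P$ and for $P'$. We have $\nu(D_0)-\nu(D_\infty)=x$. Since $D_0$ and $D_\infty$ are effective and disjoint, it follows that $\nu(D_0)=\max(x,0)$ and $\nu(D_\infty)=\max(-x,0)$. So $D_0$ and $D_\infty$ match their counterparts on $P'$.

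Let $\eta$ be an invariant rational top form on $S$. The top form $(dt/t)\wedge\eta$ on $P$ has divisor $\pi^*\divi(\eta)-D_0-D_\infty$. The line bundle $\cL$ has an invariant rational section with divisor $rD_\infty-\pi^*\divi(\sigma)$. By what we have shown, and because $\cX$ and $\cY$ are $K$-equivalent, both divisors match their counterparts on $P'$.
\end{proof}

\begin{Lemma}\label{extract}
The polynomial $(1+u)(1+v)\,h(\cX;L)$ is the sum of those terms of $h(\cP;\cL)$ whose degree in $u$ is at most $k$.
\end{Lemma}

\begin{proof}
Let $C$ be a component of $X^g$ of age $a$, and put $B=C\times E\times\PP^k$. We determine the contribution of the fixed locus of $g$ in $P$ lying over $B$. We will use repeatedly that $\Omega_E$ is trivial and that $H^*(E,N^j)=0$ for $j\neq0$.

Suppose first that $g$ acts nontrivially on $L|_C$. The fixed locus over $B$ consists of the two sections. On the zero section the $E$-factor of $\cL$ is $N^{-1}$. On the section at infinity it is $N^{r-1}$, because $\cO_P(D_\infty)|_{D_\infty}\cong M$. By the K\"unneth formula neither section contributes to $h(\cP;\cL)$. By (\ref{twisted}), $C$ does not contribute to $h(\cX;L)$ either.

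Suppose now that $g$ acts trivially on $L|_C$. The fixed locus over $B$ is $P_B=\pi^{-1}(B)$, and it has age $a$. The sheaf $\Omega^p_{P_B}(rD_\infty)$ has no higher direct images on $B$. In terms of a local generator $t$ of $M$, the local sections of its direct image are
$$\sum_{j=0}^rt^j\alpha_j+\sum_{j=1}^{r-1}t^j\beta_j\wedge\frac{dt}{t},\qquad\alpha_j\in\Omega_B^p,\quad\beta_j\in\Omega_B^{p-1}.$$
The direct image is graded by $j$. Its piece of degree $j$ is built from $\Omega_B^p\otimes M^j$ and $\Omega_B^{p-1}\otimes M^j$. After tensoring with $N^{-1}\boxtimes\cO(1)$ the $E$-factor is $N^{j-1}$, so only the piece with $j=1$ has cohomology. After this twist, that piece is an extension
$$0\to\Omega_B^p\otimes L\to\mathcal J^p\to\Omega_B^{p-1}\otimes L\to0.$$
Replacing $t$ by $\varphi t$ adds $d\varphi/\varphi$ to $dt/t$. So the connecting map of the extension is, up to sign, multiplication by $c_1(M)\in H^1(B,\Omega_B^1)$. As $N$ has degree zero, $c_1(M)=c_1(L)-\xi$, where $\xi$ is the hyperplane class of $\PP^k$.

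Now sum over all $g$ and $C$ and take $G$-invariants. Put
$$V=H^{*,*}([(X\times E)/G];L),\qquad A=V\otimes\CC[\xi]/(\xi^{k+1}),$$
with $\xi$ in bidegree $(1,1)$, and let $c=c_1(L)-\xi$ act on $A$. We obtain exact sequences
$$A^{p-1,q-1}\xrightarrow{\ c\ }A^{p,q}\to H^{p,q}(\cP;\cL)\to A^{p-1,q}\xrightarrow{\ c\ }A^{p,q+1}.$$

Let $x=\sum_ix_i\xi^i$ be a nonzero homogeneous element of the kernel of $c$, and let $i$ be the largest index with $x_i\neq0$. If $i<k$, then the coefficient of $\xi^{i+1}$ in $cx$ is $-x_i$, which is impossible. So $i=k$, and the first degree of $x$ is at least $k$. Hence $c$ is injective on $A^{p-1,q}$ for $p\leq k$.

The substitution $\xi\mapsto c_1(L)$ identifies the cokernel of $c$ with $V/c_1(L)^{k+1}V$. This is $V$, because $k+1>n$. Therefore
$$H^{p,q}(\cP;\cL)\cong V^{p,q}\qquad\text{for }p\leq k.$$
Finally, the generating polynomial of $V$ is $(1+u)(1+v)\,h(\cX;L)$. Its degree in $u$ is at most $n+1=k$, since the age of a component is at most its codimension.
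\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{Kbundle} and (\ref{bundle}), Proposition \ref{coarse} applies to $\cL$ and $\cL'$. It gives $h(\cP;\cL)=h(\cP';\cL')$. Applying Lemma \ref{extract} to both sides and dividing by $(1+u)(1+v)$, we get $h(\cX;L)=h(\cY;L')$. For $L=\omega_X^{-1}$ and $L'=\omega_Y^{-1}$ this is the assertion about $\HT^{p,q}$, by (\ref{HT}). The assertion about $\HH^*$ follows from the HKR isomorphism of \cite{ACH}.
\end{proof}

\section{The proof of Theorem B}

We construct a threefold fibered in K3 surfaces, and an autoequivalence which carries the class of a fiber to the class of a curve. The autoequivalence is a product of four spherical twists.

\begin{para}\label{twists}{\bf Spherical twists.}
Let $X$ be a smooth projective threefold with trivial canonical bundle. An object $\mathcal E$ of $D^b(X)$ is spherical if $\mathrm{Ext}^*(\mathcal E,\mathcal E)\cong\CC\oplus\CC[-3]$. It then defines an autoequivalence $T_{\mathcal E}$ \cite{ST}. By \cite[Lemma 8.12]{Hu}, its action on cohomology is
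$$T_{\mathcal E}^H(x)=x-\langle v(\mathcal E),x\rangle\,v(\mathcal E),\qquad v(\mathcal E)=\ch(\mathcal E)\sqrt{\td_X}.$$
For even classes, with components $x_i,y_i\in H^{2i}(X,\QQ)$, the Mukai pairing is the skew form
$$\langle x,y\rangle=\int_X(x_0y_3-x_1y_2+x_2y_1-x_3y_0).$$
We have $\langle v(\mathcal E),v(\mathcal E')\rangle=\chi(\mathcal E,\mathcal E')$. Odd classes are orthogonal to even ones, so $T^H_{\mathcal E}$ fixes them.

We need two standard kinds of spherical objects. The first is the structure sheaf of a smooth rational curve with normal bundle $\cO(-1)^{\oplus2}$. The second is a line bundle on a smooth rational surface $S\subset X$. Its self-extensions are built from $H^*(S,\cO_S)=\CC$ and $H^*(S,\omega_S)[-1]=\CC[-3]$.
\end{para}

\begin{Lemma}\label{threefold}
There is a smooth projective threefold $X$ with trivial canonical bundle and a surjective morphism $X\to\PP^1$ with the following properties.
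\begin{enumerate}
\item One fiber is a sum $S_1+S_2$ of two smooth rational surfaces.
\item There are two sections $C_1$ and $C_2$ with normal bundle $\cO(-1)^{\oplus2}$, such that $C_i\cdot S_j=\delta_{ij}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose general quadratic forms $Q_1,Q_2$ and general quartic forms $R_1,R_2$ on $\PP^3$. Let $X_0\subset\PP^1\times\PP^3$ be the anticanonical hypersurface
$$t_0^2Q_1Q_2+t_0t_1R_1+t_1^2R_2=0.$$
By Bertini's theorem it is smooth where $t_1\neq0$. Near $t_1=0$ put $t_0=1$, so that the equation becomes $Q_1Q_2+t_1(R_1+t_1R_2)=0$. Its singular points are the sixteen points $t_1=Q_1=Q_2=R_1=0$. At each of them $Q_1$, $Q_2$, $t_1$, and $R_1+t_1R_2$ are local coordinates, so they are ordinary double points.

Let $X\to X_0$ be the blow-up of the surface $t_1=Q_1=0$. It is a projective small resolution, so $\omega_X$ is trivial. The fiber of $X$ over $t_1=0$ is $S_1+S_2$. Here $S_1$ is the quadric $Q_1=0$ blown up at the sixteen points, and $S_2$ is the quadric $Q_2=0$. This proves (1).

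For $\{i,j\}=\{1,2\}$ choose a point $z_i\in\PP^3$ with $Q_i=R_1=R_2=0$. By generality $Q_j(z_i)\neq0$, and the differentials $dQ_i,dR_1,dR_2$ are linearly independent at $z_i$. The curve $C_i=\PP^1\times\{z_i\}$ lies in the smooth locus of $X_0$. It meets $S_i$ transversally once and does not meet $S_j$. Its normal bundle is the kernel of the surjection
$$t_0^2Q_j(z_i)\,dQ_i+t_0t_1\,dR_1+t_1^2\,dR_2:\ \cO_{\PP^1}^{\oplus3}\to\cO_{\PP^1}(2).$$
This map is bijective on global sections. So the kernel has rank two, degree $-2$, and no sections, and it must be $\cO(-1)^{\oplus2}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $n=3$. Let $X$ be as in Lemma \ref{threefold}, and let $F\in H^2(X,\QQ)$ be the class of a fiber. Consider the four spherical objects
$$\mathcal S_1=\cO_{S_1}(-S_2),\qquad\mathcal S_2=\cO_{S_2},\qquad\mathcal A_1=\cO_{C_1},\qquad\mathcal A_2=\cO_{C_2},$$
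with Mukai vectors $s_1,s_2,a_1,a_2$. The exact sequence
$$0\to\cO_{S_1}(-S_2)\to\cO_{S_1+S_2}\to\cO_{S_2}\to0$$
shows that $f=s_1+s_2$ is the Mukai vector of the structure sheaf of any fiber. Since $F^2=0$, we have $f-F\in H^6(X,\QQ)$.

A general fiber is disjoint from $S_1$, so $\langle s_1,s_2\rangle=\langle s_1,f\rangle=0$. The formula for the pairing in (\ref{twists}) gives
$$\langle a_1,a_2\rangle=0,\qquad\langle a_i,s_j\rangle=C_i\cdot S_j=\delta_{ij}.$$
Define
$$\Phi=T_{\mathcal S_1}T_{\mathcal A_1}T_{\mathcal S_2}T_{\mathcal A_2}.$$
The two twists with index $i$ fix $s_j$ and $a_j$ for $j\neq i$. As in the braid relation of \cite{ST}, we have
$$T^H_{\mathcal S_i}T^H_{\mathcal A_i}(s_i)=T^H_{\mathcal S_i}(s_i-a_i)=s_i-(a_i+s_i)=-a_i.$$
Hence $\Phi^H(f)=-a_1-a_2$, which lies in $H^4\oplus H^6$.

Let $U=F\cdot H^2\oplus H^6$, a subspace of $H^4\oplus H^6$. It is orthogonal to $a_1$ and $a_2$ for degree reasons. It is orthogonal to $s_1$ and $s_2$ because these classes have rank zero and $F\cdot S_i=0$. So $\Phi^H$ is the identity on $U$. It is also the identity on odd cohomology.

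The even part of the ideal $F\cdot H^*(X,\QQ)$ lies in $\QQ f+U$, and its odd part lies in degrees at least three. We conclude that
\begin{equation}\label{ideal}
\Phi^H\big(F\cdot H^*(X,\QQ)\big)\subset H^{\geq3}(X,\QQ).
\end{equation}

For $n>3$ replace $X$ by its product with an abelian variety of dimension $n-3$. Replace $\Phi$ by its exterior product with the identity, and $F$ by its pull-back. The action on cohomology becomes $\Phi^H\otimes\mathrm{id}$, so (\ref{ideal}) remains true.

By (\ref{ideal}), the class $\delta\cdot\Phi^H(\gamma\cdot F)$ has no component in $H^2$, whatever $\gamma$ and $\delta$ are. This is the first assertion of the theorem.

Finally, twist the kernel of $\Phi$ by line bundles $L_1$ and $L_2$ from the two factors, and take $\gamma=\ch(L_1)$ and $\delta=\ch(L_2)$. The codimension $n$ component of the class of the twisted kernel acts on cohomology as the degree preserving part of $x\mapsto\delta\cdot\Phi^H(\gamma\cdot x)$. It kills $F\neq0$, so it is not an isomorphism of motives.
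\end{proof}

\begin{para}
The autoequivalence $\Phi$ of the threefold is the identity away from $S_1\cup S_2\cup C_1\cup C_2$. So the failure occurs already for a kernel which generically is the graph of a $K$-equivalence. Even when a derived equivalence is available, the degree preserving part of its kernel need not provide the isomorphisms of Theorem A.
\end{para}

\end{document}
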